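# A short proof of the Monin–Patey theorem on $\Pi^0_1$ encodability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monin and Patey proved that a compact subset of Baire space is $\Pi^0_1$ encodable if and only if it has a non-empty $\Sigma^1_1$ subset. Their proof uses a basis theorem obtained from the Gandy–Harrington topology, the Galvin–Prikry theorem, and Mathias forcing. We give a proof that uses none of these. We define a single non-empty $\Pi^0_2$ class of countable families of reals, and show that every family in the class meets every encodable closed subset of Cantor space. The ordinary Baire category theorem then produces the $\Sigma^1_1$ subset.

## 1. Introduction

For an oracle $Y$, call $\mathcal D\subseteq\omega^\omega$ a *bounded $\Pi^0_1(Y)$ set* if $\mathcal D=[T]$ for a $Y$-computable tree $T$ whose nodes are bounded by a $Y$-computable function. Let $\mathcal C\subseteq\omega^\omega$.

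- $\mathcal C$ is *$\Pi^0_1$ encodable* if every infinite $X\subseteq\omega$ has an infinite subset $Y$ such that $\mathcal C$ has a non-empty bounded $\Pi^0_1(Y)$ subset.
- A function $f\in\omega^\omega$ is a *$\Pi^0_1$ modulus* of $\mathcal C$ if $\mathcal C$ has a non-empty bounded $\Pi^0_1(g)$ subset for every $g\ge f$.

The classes $\Sigma^1_1$ and $\Pi^0_2$ are lightface throughout.

**Theorem (Monin and Patey [6, Theorem 2.1]).** *For every compact $\mathcal C\subseteq\omega^\omega$, the following are equivalent:*

(i) *$\mathcal C$ is $\Pi^0_1$ encodable;*

(ii) *$\mathcal C$ has a $\Pi^0_1$ modulus;*

(iii) *$\mathcal C$ has a non-empty $\Sigma^1_1$ subset.*

### Previous work

For singletons, the equivalence of (i) and (iii) is Solovay's theorem that the computably encodable sets are the hyperarithmetic sets [7]. Monin and Patey used the general theorem to answer a question of Hirschfeldt and Jockusch [5].

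The difficult implication is (i)⇒(iii), and the only earlier proof of it that I know is the one in [6]. That proof assumes that $\mathcal C$ has no non-empty $\Sigma^1_1$ subset and has four parts.

1. The Gandy–Harrington topology gives a basis theorem: every non-empty $\Sigma^1_1$ class has a member $X$ such that $\mathcal C$ has no non-empty $\Sigma^1_1(X)$ subset (Theorem 2.3 and Lemma 2.4).
2. A case analysis, using this basis theorem and the Galvin–Prikry theorem [3], handles one functional (Lemma 2.5).
3. The result is extended to Mathias conditions (Lemma 2.6).
4. The extension is iterated, preserving the hypothesis on $\mathcal C$ relative to each new reservoir.

Galvin–Prikry and Mathias forcing are also used in later work on computing from all infinite subsets, such as [4].

### What is new

The contribution of this paper is a simpler proof of (i)⇒(iii), at full strength. It consists of a fixed-point argument (Lemma 1), a recursion that chooses one element of a set at a time (Lemma 2), and one application of the Baire category theorem.

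The proof uses no Ramsey-type theorem, no basis theorem and no forcing, and the hypothesis on $\mathcal C$ is never relativized. It needs nothing about $\Sigma^1_1$ sets except their definition. Beyond compactness and basic computability, it relies on two facts:

- there is a non-principal ultrafilter on $\omega$;
- if a non-empty $G_\delta$ subset of Cantor space is covered by countably many relatively closed sets, then one of them has non-empty relative interior (Baire's theorem).

### Sources of ideas

Labelling finite sets with the help of an ultrafilter, and then building an infinite set that respects the labels, is a known way to prove that open sets are Ramsey; see Avigad [1]. Cintioli [2] uses related finite-valued "coherent profiles", obtained from the clopen Ramsey theorem, to construct $\Sigma^1_1$ classes of homogeneous sets. Here the labels are reals chosen from approximations to $\Pi^0_1$ classes, and Baire's theorem is applied to the space of labellings. The fixed-point argument, which we give in full, is that of Knaster and Tarski [8]. The two easy implications are proved as in [6].

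## 2. Recurrent selectors

The letters $a,b$ denote finite subsets of $\omega$. We write $a\sqsubseteq Y$ if $a$ is an initial segment of the finite or infinite set $Y$. For a binary string $\sigma$, the cylinder $[\sigma]$ is the set of its extensions in $2^\omega$.

Let $P_e^Y\subseteq2^\omega$ be the $e$-th $\Pi^0_1(Y)$ class, that is, the complement of the union of the cylinders enumerated by machine $e$ with oracle $Y$. As usual, a run of $t$ steps queries only numbers below $t$. Let $Q_e(a)$ be the clopen set that remains after $\max a$ steps with oracle $a$, and let $Q_e(\emptyset)=2^\omega$. We stop this approximation before it becomes empty, by putting
$$K_e(a)=Q_e(b)\quad\text{for the longest } b\sqsubseteq a \text{ with } Q_e(b)\neq\emptyset .$$
Each $K_e(a)$ is a non-empty clopen set, computable from $e$ and $a$. By construction:

**(K1)** If $a\sqsubseteq b$, then $K_e(b)\subseteq K_e(a)$.

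**(K2)** If $Y$ is infinite and $P_e^Y\ne\emptyset$, then $P_e^Y=\bigcap_{a\sqsubseteq Y}K_e(a)$.

**Definition.** A *selector* is a function $p$ that chooses a point $p(e,a)\in K_e(a)$ for every $e$ and $a$. It is *recurrent* if for every $\ell$ there is $n\geq\ell$ such that
$$p(e,a\cup\{n\}){\restriction}\ell=p(e,a){\restriction}\ell\qquad\text{for all } e<\ell \text{ and all } a\subseteq[0,\ell). \tag{$*$}$$

Let $\mathcal R$ be the set of recurrent selectors. Listing the bits $p(e,a)(i)$ in a fixed computable order, we regard $p$ as a point of Cantor space. Being a selector is a $\Pi^0_1$ condition. For fixed $\ell$ and $n$, $(*)$ is a decidable condition on finitely many bits of $p$. Hence **$\mathcal R$ is a $\Pi^0_2$ class**.

**Lemma 1.** *There is a recurrent selector.*

*Proof.* Order $2^\omega$ lexicographically, which identifies it, in both order and topology, with the middle-thirds Cantor set. Then each $K_e(a)$ has a least element and contains the supremum of each of its non-empty subsets. Order selectors pointwise. There is thus a least selector, and the pointwise supremum of any non-empty set of selectors is a selector.

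Fix a non-principal ultrafilter $U$ on $\omega$. For a selector $p$, define
$$(Lp)(e,a)=\lim_{n\to U}p(e,a\cup\{n\}).$$
That is, each bit of $(Lp)(e,a)$ is the value that the same bit of $p(e,a\cup\{n\})$ takes for $U$-almost all $n$. By (K1), the point $p(e,a\cup\{n\})$ lies in the closed set $K_e(a)$ for all large $n$. So $Lp$ is a selector. Limits preserve $\le$, so $L$ is monotone.

Let $A$ be the set of selectors $q$ with $q\le Lq$. It contains the least selector. Put $p=\sup A$. For every $q\in A$ we have $q\le Lq\le Lp$, so $p\le Lp$. Monotonicity gives $Lp\le LLp$, so $Lp\in A$ and $Lp\le p$. Therefore $Lp=p$.

Now fix $\ell$. Since $Lp=p$, each of the finitely many equations in $(*)$ holds for $U$-almost all $n$. So some $n\ge\ell$ satisfies all of them. ∎

**Lemma 2.** *Let $C\subseteq2^\omega$ be closed, and let $p$ be a recurrent selector with no value in $C$. Then there is an infinite set $X$ such that, for every infinite $Y\subseteq X$, the set $C$ has no non-empty $\Pi^0_1(Y)$ subset.*

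*Proof.* We choose numbers $\ell_0\le n_0<\ell_1\le n_1<\cdots$ recursively. At stage $s$, let $F_s=\{n_0,\dots,n_{s-1}\}$. The finitely many points $p(e,a)$ with $e\le s$ and $a\subseteq F_s$ lie outside the closed set $C$. So we can choose $\ell_s$, larger than $s$ and than every element of $F_s$, such that
$$[\,p(e,a){\restriction}\ell_s\,]\cap C=\emptyset\qquad\text{for all } e\le s \text{ and all } a\subseteq F_s .$$
Then choose $n_s\ge\ell_s$ satisfying $(*)$ for $\ell=\ell_s$. Let $X=\{n_s:s\in\omega\}$.

Suppose that $Y\subseteq X$ is infinite and $P_e^Y\neq\emptyset$. Put $a_s=Y\cap F_s$. The cylinder
$$V=[\,p(e,a_e){\restriction}\ell_e\,]$$
is disjoint from $C$. The set $a_{s+1}$ is either $a_s$ or $a_s\cup\{n_s\}$. In both cases, by the choice of $n_s$,
$$p(e,a_{s+1}){\restriction}\ell_s=p(e,a_s){\restriction}\ell_s\qquad\text{for } s\ge e .$$
By induction, $p(e,a_s)\in V$ for all $s\ge e$. So the compact sets $V\cap K_e(a_s)$, for $s\ge e$, are non-empty. They decrease by (K1), so they have a common point. This point lies in $P_e^Y$ by (K2), and it lies outside $C$. Hence $P_e^Y\not\subseteq C$. ∎

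## 3. Proof of the theorem

**(i)⇒(iii).** Let $\mathcal C\subseteq\omega^\omega$ be compact and $\Pi^0_1$ encodable. We pass to Cantor space by the computable injection
$$j(x)=0^{x(0)}1\,0^{x(1)}1\cdots,$$
defined in the same way on finite strings. The set $C=j(\mathcal C)$ is compact, hence closed in $2^\omega$. If $T$ is a $Y$-computable, $Y$-computably bounded tree, then
$$j([T])=\bigcap_k\ \bigcup_{\sigma\in T,\ |\sigma|=k}[\,j(\sigma)\,].$$
This is a $\Pi^0_1(Y)$ class, because $Y$ computes the finite list of nodes on each level of $T$. Therefore every infinite $X$ has an infinite subset $Y$ such that $C$ has a non-empty $\Pi^0_1(Y)$ subset.

By Lemma 2, every recurrent selector has a value in $C$. In other words, $\mathcal R$ is covered by the countably many relatively closed sets
$$\{p\in\mathcal R: p(e,a)\in C\}.$$
The set $\mathcal R$ is $G_\delta$, and it is non-empty by Lemma 1. By Baire's theorem, there are $e$, $a$ and a cylinder $N$ such that $N\cap\mathcal R\ne\emptyset$ and $p(e,a)\in C$ for all $p\in N\cap\mathcal R$. Put
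$$\mathcal S=\{x\in\omega^\omega:\ \exists p\,(p\in N\cap\mathcal R\ \wedge\ p(e,a)=j(x))\}.$$
Since $C=j(\mathcal C)$ and $j$ is injective, $\mathcal S$ is a non-empty subset of $\mathcal C$. It is $\Sigma^1_1$, because $\mathcal R$ is $\Pi^0_2$ and $e$, $a$, $N$ are given by finite data.

**(iii)⇒(ii).** Let $\mathcal S\subseteq\mathcal C$ be non-empty and $\Sigma^1_1$. Write $\mathcal S=\{x:\exists w\ (x,w)\in[B]\}$, where $B$ is a computable tree of pairs of strings of equal length. Fix $(x,w)\in[B]$, and let $f$ be the pointwise maximum of $x$ and $w$. For $g\ge f$, let $T_g$ be the set of strings $\sigma$ bounded by $g$ such that $(\sigma,\tau)\in B$ for some $\tau$ bounded by $g$. This is a $g$-computable tree bounded by $g$, and $x\in[T_g]$. By König's lemma, every $x'\in[T_g]$ has a witness $w'\le g$ with $(x',w')\in[B]$. So $[T_g]\subseteq\mathcal S\subseteq\mathcal C$, and $f$ is a $\Pi^0_1$ modulus of $\mathcal C$.

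**(ii)⇒(i).** Let $f$ be a $\Pi^0_1$ modulus of $\mathcal C$. Every infinite $X$ has an infinite subset $Y$ whose increasing enumeration $g$ satisfies $g\ge f$. Since $g\equiv_T Y$, the set $\mathcal C$ has a non-empty bounded $\Pi^0_1(Y)$ subset. ∎

## 4. Two by-products

The main application in [6] is that weak weak König's lemma is not strongly omnisciently computably reducible to Ramsey's theorem. This now follows from Lemmas 1 and 2 directly, without Baire's theorem, $\Sigma^1_1$ sets or Kleene's $\mathcal O$.

**Corollary ($\mathsf{WWKL}\not\le_{soc}\mathsf{RT}$, [6]).** *There is a closed set $C\subseteq2^\omega$ of positive measure such that, for every $n$, every finite colouring of $[\omega]^n$ has an infinite homogeneous set computing no member of $C$.*

*Proof.* List the values of one recurrent selector as $z_0,z_1,\dots$, and put
$$C=2^\omega\setminus\bigcup_k[\,z_k{\restriction}(k+2)\,].$$
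This closed set has measure at least $1/2$ and contains no $z_k$. Take $X$ from Lemma 2. By Ramsey's theorem, any given colouring has an infinite homogeneous set $Y\subseteq X$. If $Y$ computes $z\in2^\omega$, then $\{z\}$ is a $\Pi^0_1(Y)$ class, so $z\notin C$. ∎

The proof also adapts to countable unions of compact sets. It cannot extend to all closed subsets of $\omega^\omega$, for which the theorem fails [6, Lemma 2.8].

**Proposition.** *The theorem holds for every $\sigma$-compact $\mathcal C\subseteq\omega^\omega$.*

*Proof.* Only (i)⇒(iii) used compactness. Write $C=j(\mathcal C)$ as an increasing union of closed sets $C_s$.

To obtain Lemma 2 for this $C$, use $C_s$ in place of $C$ at stage $s$. Given $Y$ and $e$ as in that proof, the cylinders $V_t=[\,p(e,a_t){\restriction}\ell_t\,]$, for $t\ge e$, are decreasing. Each $V_t$ misses $C_t$, and it meets $P_e^Y$ by the argument given for $V$. By compactness, $P_e^Y$ has a point in every $V_t$, and this point lies outside $C$.

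Now apply Baire's theorem to the relatively closed sets $\{p\in\mathcal R:p(e,a)\in C_s\}$, indexed by $e$, $a$ and $s$, and define $\mathcal S$ as before. ∎
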